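\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{pro}[Th]{Proposition}
\newtheorem{coro}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Nb}{\mathcal N}

\begin{document}
\title{Topological stable rank of inclusions of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital C*-algebra with no nonzero finite dimensional
representation, let a group $G$ act on $A$, and let $A\rtimes G\subset B$ be
an inclusion of index-finite type. We prove that $\tsr(B)\le\tsr(A)+1$
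whenever $G$ has polynomial growth, and also for some solvable groups of
exponential growth. If $A$ has the corona factorization property, the estimate
holds for all elementary amenable groups. In both cases $\tsr(B)\le2$ when $A$
is tsr boundedly divisible with $\tsr(A)=1$. Osaka and Teruya proved this for
trivial $G$ and inclusions of depth 2. The constant $1$ cannot be lowered, and
the hypothesis on representations is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Rieffel \cite{Rf} defined the topological stable rank as a noncommutative
dimension, and proved that a crossed product by $\Z$ raises it by at most one.
Iteration gives $\tsr(A\rtimes\Z^d)\le\tsr(A)+d$. The algebras
$C(\mathbb T^d)$ show that in general some dependence on $d$ is needed.

For finite groups, Osaka and Teruya found that divisibility of $A$ removes the
dependence on the group. Their theorem \cite[Theorem 5.1]{OT} concerns an
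inclusion $1\in A\subset B$ of index-finite type and depth 2. If $A$ is tsr
boundedly divisible and $\tsr(A)=1$, then $B$ is tsr boundedly divisible and
$\tsr(B)\le2$. They also raised the problem of computing the stable rank of
crossed products by arbitrary discrete groups. For depth 2, the bound was
later obtained for infinite dimensional simple algebras of stable rank one
with Property (SP) \cite{OT2}, and there is a version for Banach algebras
\cite{NOT}. For arbitrary depth, Jeong, Osaka, Phillips and Teruya \cite{JOPT}
proved $\tsr(B)\le\tsr(A)+m-1$, where $m$ is the length of a quasi-basis.

For infinite amenable groups, the estimates known to us that do not depend on
the group need regularity of the algebra or freeness of the action. For
example, actions of countable amenable groups on simple separable unital
nuclear stably finite $\mathcal Z$-stable algebras are equivariantly
$\mathcal Z$-stable \cite{OA}, so their simple crossed products have stable
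rank one by \cite{Ro2}. Elliott, Li, Niu and Wang \cite{ELNW} obtain stable
rank one for certain nuclear algebras with finite radius of comparison, under
a weak Rokhlin property.

Here we extend the estimate of Osaka and Teruya to inclusions of infinite
index. Let $A$ be unital with no nonzero finite dimensional representation, as
every tsr boundedly divisible unital algebra is. Consider
$$
1\in A\subset A\rtimes G\subset B,
$$
where the action is arbitrary and may be twisted, and the second inclusion is
of index-finite type and of any depth. Theorem \ref{main} says that
\begin{equation}\label{est}
\tsr(B)\le\tsr(A)+1
\end{equation}
for a class of groups that contains all groups of polynomial growth, the
groups $BS(1,m)$ and the lamplighter groups. No further hypothesis on $A$ is
made. If $A$ has the corona factorization property, then \eqref{est} holds for
every elementary amenable group. If in addition $A$ is simple and the action
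is outer, then $\tsr(A\rtimes G)\le\tsr(A)$, so stable rank one is preserved
(Corollary \ref{simple}).

The constant in \eqref{est} is optimal, and neither the hypothesis on
representations nor amenability can be omitted (Remark \ref{sharp}). We have
not been able to decide whether \eqref{est} holds for all amenable groups.
Without the corona factorization property we obtain
$\tsr(A\rtimes G)\le\tsr(A)+2$ for virtually polycyclic groups and for
amenable linear groups.

Section 2 reduces stable rank estimates to a problem about small positive
elements. The argument is an elimination in the spirit of Warfield \cite{War},
together with a form of the weak cancellation of R\o rdam and Winter
\cite{RW}. Section 3 refines Rieffel's theorem on $\Z$ so that only a small
part of the unit is used up. It relies on Higman's linearization trick and on
the staircase reduction of matrix pencils (see \cite{VD}). Section 4
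constructs the small elements by a variant of excision of pure states
\cite{AAP}. The main theorem and its consequences are in Section 5.

\section{Topological stable rank and the Cuntz semigroup}

The algebras $A,B,C$ are always unital, and inclusions preserve the unit.
We write $Lg_n(C)$ for the set of left invertible columns in $C^n$. Then
$\tsr(C)$ is the least $n$ for which this set is dense.

\begin{Th}[\cite{Rf}]\label{rieffel}
\begin{enumerate}
\item The inequality $\tsr\le n$ passes to quotients and to closures of
directed unions.
\item $\tsr(M_k(C))=\lceil(\tsr(C)-1)/k\rceil+1$, and
$\tsr(C(\mathbb T^d))=\lfloor d/2\rfloor+1$.
\item If $C$ contains two isometries with orthogonal ranges, then
$\tsr(C)=\infty$.
\end{enumerate}
\end{Th}

We use the Cuntz semigroup $\Cu(C)$, described by positive elements of the
stabilization or by countably generated Hilbert modules, and its compact
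containment relation $\ll$ (see \cite{CEI}). An integer $m$ stands for $m[1]$,
and $m\ll m$. A class $x$ is \emph{full} if $1\le mx$ for some $m$.
An inclusion induces a map preserving sums, order, increasing suprema and
$\ll$, and we denote a class and its image by the same letter. The following
facts are standard; for (C3) see \cite{RW}.
\begin{enumerate}
\item[(C1)] If $[a]\le[b]$ and $\ep>0$, then $(a-\ep)_+=r^*br$ for some $r$.
\item[(C2)] If $x'\ll x$, there are $w\in M_k(C)_+$ and $\ep>0$ with
$x'\le[(w-\ep)_+]$ and $[w]\ll x$.
\item[(C3)] If $p'\ll p\le y$, there is $z$ with $p'+z\le y\le p+z$.
\item[(C4)] If $h,h_1\ge0$ and $h_1h=h$, then $[h]\ll[h_1]$.
\end{enumerate}

For a self-adjoint matrix $s$ over $C$ put $\ind(s)=[s_+]$. If $s\le t$, then
$s_+^3\le s_+t_+s_+$, so $\ind(s)\le\ind(t)$. It follows that
$$
\ind(r^*sr)\le\ind(s),\qquad \ind(s+t)\le\ind(s)+\ind(t).
$$

\begin{df}
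A class $x\in\Cu(C)$ \emph{tolerates} $h\in C_+$ if, for all $z\in\Cu(C)$,
$$
x\le z+[h]\quad\Longrightarrow\quad[h]\le z.
$$
It is \emph{ample} if, for some $x'\ll x$, the elements tolerated by $x'$
generate $C$ as an ideal.
\end{df}

A class above an ample class is ample. An ample class $x$ is the supremum of
ample classes $x'\ll x$. Taking $z=x$ shows that ample classes are full.

\begin{lem}\label{dense}
Let $M$ and $Y$ be countably generated Hilbert $C$-modules with $[Y]$ ample.
Let $\iota\colon M\to M\oplus Y$ be the inclusion, and let $\mathcal G$ be the
group of invertible operators in $1+\K(M\oplus Y)$. Then $\mathcal G\iota$ is
dense in $\iota+\K(M,M\oplus Y)$.
\end{lem}

\begin{proof}
We regard vectors as operators defined on the module $C$. The operators
$ahb^*$, where $a\in M\oplus Y$, $b\in M$ and $[Y]$ tolerates $h$, span a
dense subspace of $\K(M,M\oplus Y)$. We have
$g\iota+ahb^*=g(\iota+g^{-1}ahb^*)$ for $g\in\mathcal G$. By induction on the
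number of summands, it suffices to show that $T=\iota+ahb^*$ lies in
$\overline{\mathcal G\iota}$.

Write $a=(a_1,a_2)$ and let $\ep,\delta>0$. Put $k=a_2h^2a_2^*\in\K(Y)$ and
$Z=\overline{(\delta^2-k)_+Y}$. Since $Y=Z+\overline{kY}$, we have
$[Y]\le[Z]+[h]$, and hence $[h]\le[Z]$. By (C1) and functional calculus there
is $v\in Z$ with $\|v\|\le1$ and $\|v^*vh-h\|\le\delta$. As $k\le\delta^2$ on
$Z$, also $\|v^*a_2h\|\le\delta$.

The operator $g=1-\ep^{-1}a_1v^*$ is in $\mathcal G$, because $v^*a_1=0$. The
$M$-component of $g(T+\ep vhb^*)$ is
$$
S_1=1+a_1(h-v^*vh)b^*-\ep^{-1}a_1v^*a_2hb^*,
$$
which is invertible for small $\delta$. If $S_2$ is the $Y$-component, then
$g(T+\ep vhb^*)=
\left(\begin{smallmatrix}S_1&0\\S_2&1\end{smallmatrix}\right)\iota$.
Thus $T+\ep vhb^*\in\mathcal G\iota$, and $\ep$ was arbitrary.
\end{proof}

\begin{pro}\label{cancel}
\begin{enumerate}
\item If the integer $n$ is ample in $\Cu(C)$, then $\tsr(C)\le n+1$.
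\item If $x$ is ample, $p'\ll p$ and $x+p\le z+p'$, then $x\le z$.
\item If $x$ is ample, $x+p\le\ind(s)$, $b\ge0$ and $[b]\ll p$, then
$x\le\ind(s-b)$.
\end{enumerate}
\end{pro}

\begin{proof}
For (1), apply Lemma \ref{dense} with $M=C$ and $Y=C^n$. Part (3) follows from
(2), since $\ind(s)\le\ind(s-b)+[b]$.

For (2), choose $p''$ and an integer $m$ with $p'\ll p''\le p$ and $p''\le m$.
By (C3) there is $c$ with $p'+c\le m\le p''+c$. Adding $c$ gives
$x+m\le z+m$. Each $x+j$ is ample, so we may assume $m=1$.

Write $x=[a]$ and $z=[Z]$. Let $X$ be the module associated with $(a-\ep)_+$,
where $\ep<1$ is so small that $[X]$ is ample. By (C1), $C\oplus X$ embeds
isometrically in $C\oplus Z$. The image of $C$ is complemented, so
$C\oplus Z\cong C\oplus Y$ with $X\subset Y$, and $[Y]$ is ample.
Let $\xi\in C\oplus Y$ correspond to $(1,0)\in C\oplus Z$. By Lemma
\ref{dense} there is $\xi'\in\mathcal G\iota$ with $\|\xi'-\xi\|<1$. Since
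$\xi'=(1+(\xi'-\xi)\xi^*)\xi$, we get $\xi=g\iota$ for some $g\in\mathcal G$.
Now $g^*$ maps $\xi^\perp\cong Z$ onto $Y$. Hence $[X]\le[Y]=z$.
Let $\ep\to0$.
\end{proof}

The next lemma is our test for ampleness.

\begin{lem}\label{test}
Let $A\subset B$, and let $x'\ll x$ in $\Cu(A)$. There is a self-adjoint
$s\in M_k(A)$ with $x'\le\ind(s)$ and with the following property. If the
elements $h\in B_+$ such that
\begin{equation}\label{crit}
[h]\le\ind(s-P^*h^2P)\quad\text{for a dense set of rows }P\in M_{1,k}(B)
\end{equation}
generate $B$ as an ideal, then $x$ is ample in $\Cu(B)$.
\end{lem}

\begin{proof}
Take $w,\ep$ from (C2), and put $s=w-\ep$. Suppose that $h$ satisfies
\eqref{crit} and $[w]\le z+[h]$. Then $\|w-Z-P^*h^2P\|<\ep$ for some
$Z\in M_k(B)_+$ with $[Z]\le z$ and some $P$ in the dense set. So
$s-P^*h^2P\le Z$, and $[h]\le z$. Thus $[w]$ tolerates $h$.
\end{proof}

\section{Linear equations with Laurent polynomial coefficients}

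Throughout this section $C\subset B$, and $u\in B$ is a unitary with
$uCu^*=C$. We put $\beta=\Ad u$. Matrices are multiplied by $u$ entrywise.

We think of a matrix $X$ with $k$ columns as a system of linear equations in
$k$ unknowns. We write $(X_1,\dots,X_r)$ for the system obtained by stacking
$X_1,\dots,X_r$. A left multiple $\psi X$ is a \emph{consequence} of $X$.
Adjoining unknowns to a system means adding zero columns. The name $\xi$ of a
block of unknowns also denotes the scalar matrix that extracts this block.

\begin{df}
We write $x\le N(X)$ if $x\le\ind(\ep-X^*X)$ for every $\ep>0$.
\end{df}

This says that the approximate solutions of $X$ dominate $x$. If it holds over
$C$, then it holds over $B$.

\begin{lem}\label{transfer}
Suppose that $x\le N(X')$, and that matrices $\phi,\psi$ satisfy
$$
\phi^*\phi+X'^*X'\ge\kappa>0,\qquad\|X\phi-\psi X'\|\le\delta.
$$
Then $x\le\ind(\ep-X^*X)$ whenever $\ep\kappa>2\delta^2$. In particular
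$x\le N(X)$ if $\delta=0$. The condition $x\le N(X)$ passes to consequences
and to norm limits.
\end{lem}

\begin{proof}
We have
$\phi^*(\ep-X^*X)\phi\ge\ep\kappa-2\delta^2-(\ep+2\|\psi\|^2)X'^*X'$.
For the last assertion take $\phi=1$.
\end{proof}

In the next three lemmas $x\in\Cu(C)$ is ample, and $c$ is a system over $C$
with $x\le N(c)$ over $C$.

\begin{lem}\label{free}
Adjoin $m$ unknowns to $c$, and let $P$ be any system of $m$ equations over
$C$ in all the unknowns.
\begin{enumerate}
\item $x\le N(c,P)$ over $C$.
\item For each $\rho>0$ there is $\Lambda$ such that, for every $\delta>0$,
there are matrices $P',V$ over $C$ with
$$
\|P'-P\|\le\rho,\qquad P'V=1_m,\qquad\|V\|\le\Lambda,\qquad\|cV\|\le\delta.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) With the new unknowns, $x+m\le\ind(\ep-c^*c)$. Since $[P^*P]\ll m$,
Proposition \ref{cancel}(3) applies.

(2) As $x$ is full, $1_m=e_1+\dots+e_M$ with $e_i\ge0$ and $[e_i]\le x$. Put
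$t=\rho/M$ and $P_0=P$, and let $\ep>0$. Given $P_{i-1}$, part (1) and (C1)
provide $w_i$ with
$$
w_i^*w_i=(e_i-\ep)_+,\qquad\|cw_i\|\le\sqrt\ep,\qquad
\|P_{i-1}w_i\|\le\sqrt\ep.
$$
Set $P_i=P_{i-1}+tw_i^*$. Finally put $P'=P_M$, $w=\sum_iw_i$ and
$S=\sum_{j\ge i}w_j^*w_i$. Then
$$
P'w-tS=\sum_iP_{i-1}w_i,\qquad S+S^*=w^*w+\sum_iw_i^*w_i\ge1-M\ep.
$$
For small $\ep$ the real part of $P'w$ is therefore at least $t/4$. So
$V=w(P'w)^{-1}$ satisfies $\|V\|\le4M/t$ and $\|cV\|\le4M\sqrt\ep/t$.
\end{proof}

Now let $q,d\in M_l(C)_+$ with $dq=0$, and put $q_j=\beta^j(q)$ and
$d_j=\beta^j(d)$.

\begin{lem}\label{pencil}
Adjoin to $c$ blocks $\xi_0,\dots,\xi_J$ of $l$ unknowns each. Let
$$
X_j=\xi_j-u\xi_{j-1}+q_j(a_j+ub_j)\qquad(1\le j\le J),
$$
where $a_j,b_j$ are arbitrary matrices over $C$ in all the unknowns. Then
$$
x\le N(c,\,d_J\xi_J,\,X_1,\dots,X_J).
$$
\end{lem}

\begin{proof}
We use induction on $J$, for all $c,q,d$ at once. The case $J=0$ is contained
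in Lemma \ref{free}(1). Let $J\ge1$. Put $P_0=\xi_0-q_0b_1$ and
$P_j=\xi_j+q_ja_j$ for $j\ge1$, and put $e_j=a_{j-1}+b_j$ for $j\ge2$. The
given system is
$$
X=\bigl(c,\ d_JP_J,\ P_1-uP_0,\
(P_j-uP_{j-1}+q_jue_j)_{2\le j\le J}\bigr).
$$
Fix $\ep>0$. Apply Lemma \ref{free}(2) to $P=(P_0,\dots,P_J)$, and let
$\tilde X$ be the displayed expression with $P'$ in place of $P$. We fix
$\rho$ so small that $\|X-\tilde X\|^2\le\ep$, and choose $\delta$ below.
Let $V_0,\dots,V_J$ be the block columns of $V$.

Introduce new unknowns: a copy $\eta$ of the whole list of old unknowns, and
blocks $\xi'_1,\dots,\xi'_J$ of size $l$. Put $c'=(c\eta,P'\eta)$. As a system
in $\eta$ it satisfies $x\le N(c')$ over $C$, by Lemma \ref{free}(1).
Consider the substitution
$$
\phi=\eta+V_0u^*\xi'_1+\sum_{j=1}^JV_j\xi'_j .
$$
The entries of $ue_j\phi$ lie in $C+uC$. So the induction hypothesis, for
$c',q_1,d_1$, gives $x\le N(X')$, where
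$$
X'=\bigl(c',\ d_J\xi'_J,\ (\xi'_j-u\xi'_{j-1}+q_jue_j\phi)_{2\le j\le J}\bigr).
$$

Modulo consequences of $P'\eta$ we have $P'_0\phi\equiv u^*\xi'_1$ and
$P'_j\phi\equiv\xi'_j$ for $j\ge1$. Also $\|c\phi-c\eta\|\le2\delta$. Hence
$\tilde X\phi$ is within $2\delta$ of a consequence of $X'$. The same
congruences express each $\xi'_j$, and then $\eta$, as a consequence of
$(\phi,X')$, with coefficients bounded independently of $\delta$. So
$\phi^*\phi+X'^*X'\ge\kappa$ for some $\kappa>0$ independent of $\delta$.
For small $\delta$, Lemma \ref{transfer} gives
$x\le\ind(\ep-\tilde X^*\tilde X)$. Since
$2(\ep-\tilde X^*\tilde X)\le4\ep-X^*X$, we get $x\le\ind(4\ep-X^*X)$.
\end{proof}

\begin{lem}\label{twosided}
Let $H_+,H_-$ be positive matrices over $C$ with
$[H_\pm]\le\sum_{j=1}^J[q_{\pm j}]$ in $\Cu(C)$. Adjoin to $c$ blocks
$\xi_0,\chi_+,\chi_-$ of the sizes of $q,H_+,H_-$. If $\ell_\pm$ is a matrix
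with entries in $C+u^{\pm1}C$, then
$$
x\le N(c,\ d\xi_0,\ \chi_+-H_+\ell_+,\ \chi_--H_-\ell_-).
$$
\end{lem}

\begin{proof}
First let $H_\pm$ be $Q_\pm=\bigoplus_{j=1}^Jq_{\pm j}$. Split $\chi_\pm$ into
blocks $\xi_{\pm1},\dots,\xi_{\pm J}$, and split $\ell_\pm$ accordingly. For
$\tau>0$ consider the perturbed equations
$$
\xi_{\pm j}-\tau u^{\pm1}\xi_{\pm(j-1)}-q_{\pm j}\ell_{\pm j}
\qquad(1\le j\le J).
$$
Replace each $\xi_i$ by $\tau^{|i|}\xi_i$, divide the equations with index
$\pm j$ by $\tau^j$, and multiply those with negative index by $-u$. We obtain
equations $X_i$ of the form in Lemma \ref{pencil}, for $-J<i\le J$, and we
apply that lemma with shifted indices. Since
$d_iX_i=d_i\xi_i-ud_{i-1}\xi_{i-1}$, the equation $d\xi_0$ is a consequence of
$d_J\xi_J$ and the $X_i$. By Lemma \ref{transfer} the assertion holds for the
perturbed equations, and hence for $\tau=0$.

In general we may assume, by passing to limits, that
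$H_\pm=r_\pm^*Q_\pm r_\pm$. Let $\phi$ be the substitution
$\chi_\pm=r_\pm^*\chi'_\pm$, which leaves the other unknowns unchanged. The
first case applies to
$$
X'=(c,\ d\xi_0,\ \chi'_+-Q_+r_+\ell_+\phi,\ \chi'_--Q_-r_-\ell_-\phi).
$$
If $X$ is the given system, then $X\phi$ is a consequence of $X'$, and
$(\phi,X')$ is left invertible. Apply Lemma \ref{transfer}.
\end{proof}

\begin{pro}\label{laurent}
Let $x\in\Cu(C)$ be ample, let $p'\ll p$ in $\Cu(C)$, and let $h,h_1\in C$ be
positive contractions with $h_1h=h$. Let $s\in M_k(C)$ be self-adjoint and
$R,J\ge1$. Suppose that in $\Cu(C)$, for both signs,
$$
x+p+[h_1]\le\ind(s),\qquad
\sum_{|i|\le R}\beta^i[h]\le\sum_{j=1}^J\beta^{\pm j}(p').
$$
Then $x\le\ind(s-P^*h^2P)$ for every $P=\sum_{|i|\le R}u^ib_i$ with
$b_i\in M_{1,k}(C)$.
\end{pro}

\begin{proof}
Take $w,\ep$ from (C2) for $p'\ll p$, and put $q=(w-\ep)_+$ and
$d=(1-w/\ep)_+$. Then $dq=0$, $p'\le[q]$, $p'\le N(d)$ and $\ind(1-d^2)\le p$.
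Let $x'\ll x$ be ample. The same construction gives a positive matrix $c$ with
$x'\le N(c)$ and $\ind(1-c^2)\le x$. Call its unknowns $\eta$.

Adjoin $\xi_0$ and single unknowns $\chi^\pm_1,\dots,\chi^\pm_R$. Write
$\zeta=\chi_1^+$ and $\chi^\pm_{R+1}=0$. Let $f_i$, $|i|\le R$, be rows over
$C$ in the unknowns $\eta,\xi_0,\zeta$. Consider the equations
$$
\chi^\pm_i=\beta^{\mp(i-1)}(h)\,u^{\pm1}(f_{\pm i}+\chi^\pm_{i+1})
\qquad(1\le i\le R),
$$
with $h(f_0+\chi_1^-)$ added to the right side of the equation for $\chi_1^+$.
Lemma \ref{twosided} applies to them, with
$H_\pm=\bigoplus_{i=0}^{R-1}\beta^{\mp i}(h)$. These equations express all the
other $\chi^\pm_i$ through $\eta,\xi_0,\zeta$, and they have the consequence
$$
\zeta=hf_0+\sum_{i=1}^R(h^iu^if_i+h^{i+1}u^{-i}f_{-i}).
$$
Apply Lemma \ref{transfer}, with $\phi$ the projection onto
$(\eta,\xi_0,\zeta)$, and pass to limits using
$\overline{h^iC}=\overline{hC}$. We get $x'\le N(c\eta,d\xi_0,\zeta-hF)$ for
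every row $F=\sum_{|i|\le R}u^if_i$. The equation $(1-h_1)\zeta$ is a
consequence, so it may be added. Now replace $F$ by $-F/\tau$, multiply the
equation containing $F$ by $\tau$, and let $\tau\to0$. This gives
$$
x'\le N(T,hF),\qquad\text{where }T=c\oplus d\oplus(1-h_1).
$$

We have $\ind(1-T^2)\le x+p+[h_1]\le[s_+^3]$ and $s_+^3=s_+ss_+$. By (C1)
there is $r$ over $C$ with $\frac12-T^2\le r^*sr$. Taking $F=Pr$ we obtain
$$
x'\le\ind(\tfrac12-T^2-F^*h^2F)\le\ind(r^*(s-P^*h^2P)r)\le\ind(s-P^*h^2P).
$$
Take the supremum over $x'$.
\end{proof}

\section{Small elements and thick classes}

For a pure state $\omega$ of $C$ put
$$
\Nb_\omega=\{h\in C:0\le h\le1,\ \omega(h)=1\}.
$$
This set is convex. It is directed downwards for Cuntz comparison, since it
contains $h_1h_2h_1$ together with $h_1$ and $h_2$. For $h_0\in\Nb_\omega$,
functional calculus gives $h,h_1\in\Nb_\omega$ with $h_1h=h$ and
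$[h_1]\le[h_0]$. A set that meets every $\Nb_\omega$ generates $C$ as an
ideal. The support $e_\omega\in C^{**}$ of $\omega$ is a minimal projection,
and it is the limit of a decreasing net in $\Nb_\omega$.

\begin{lem}\label{excise}
Let $\theta\colon C\to M_k(C)$ be a $*$-homomorphism such that
$f=\theta^{**}(e_\omega)$ is a finite sum of minimal projections of
$M_k(C^{**})$. Let $w\in M_l(C)_+$ satisfy $\rank\pi(f)\le\rank\pi(w)$ for
every irreducible representation $\pi$ of $C$. Then $[\theta(h)]\le[w]$ for
some $h\in\Nb_\omega$.
\end{lem}

\begin{proof}
The projection $f$ is carried by finitely many inequivalent irreducible
representations, and it has finite rank in each. Kadison's transitivity
theorem gives $r\in M_{l,k}(C)$ such that $T=r^*wr$ satisfies $fTf=f$.

Let $\psi$ be a state of $M_k(C)$ with $\psi(\theta(h))=1$ for all
$h\in\Nb_\omega$. Then $\psi(f)=1$, so $\psi(T)=1$. By compactness and the
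convexity of $\Nb_\omega$, there is therefore one $h\in\Nb_\omega$ such that
$\psi(1-\theta(h))$ is bounded away from zero on the states with
$\psi(T)\le\frac12$. Thus $T+L(1-\theta(h))\ge\frac12$ for some $L\ge1$.
For $t=1-1/(2L)$ this says $\theta(h)-t\le T/L$. So $(h-t)_+/(1-t)$ is the
required element.
\end{proof}

For the rest of this section, $A$ has finite stable rank and no nonzero finite
dimensional representation. Let $\alpha$ be a twisted action of a discrete
amenable group $G$ on $A$ \cite{PR}. Thus $A\rtimes G$ is generated by $A$ and
unitaries $u_g$ with $u_gau_g^*=\alpha_g(a)$ and $u_gu_{g'}u_{gg'}^*\in A$.
The group $G$ acts on $\Cu(A)$. If $t\in G$ normalizes a subgroup $H$, define
for $p\in\Cu(A)$
$$
\sigma_{H,t}(p)=\inf\Bigl\{\frac rK:\ r,K\ge1,\quad
\sum_{j=0}^{K-1}\alpha_t^j(p)\le r\ \text{ in }\Cu(A\rtimes H)\Bigr\}.
$$
We write $\sigma_0$ for the case $H=\{1\}$, $t=1$. If the pair $(r,K)$ occurs
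in this set, so does $(mr,mK)$, as one sees by applying powers of $\Ad u_t$.
Hence $\sigma_{H,t}$ is monotone and subadditive.

A full element has infinite rank in every irreducible representation of $A$.
So Lemma \ref{excise}, with $\theta=\bigoplus_i\alpha_{g_i}$, shows that for
full $y\in\Cu(A)$, a pure state $\omega$, and $g_1,\dots,g_k\in G$,
\begin{equation}\label{fit}
\alpha_{g_1}[h]+\dots+\alpha_{g_k}[h]\le y\quad\text{for some }h\in\Nb_\omega.
\end{equation}
In particular $\sigma_{H,t}$ has infimum zero on every $\Nb_\omega$.

\begin{df}
A \emph{gauge} is a monotone subadditive map
$\sigma\colon\Cu(A)\to[0,\infty]$ that satisfies $\sigma\ge\sigma_0$ and has
infimum zero on every $\Nb_\omega$. A class $y\in\Cu(A)$ is \emph{thick} for
$\sigma$ if $1\le y+p$ for some $p$ with $\sigma(p)<1$.
\end{df}

The map $\sigma_0$ is a $G$-invariant gauge. If $\sigma$ is a gauge, then so
is $\max(\sigma,\sigma_{H,t})$, because $\Nb_\omega$ is directed. The class
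$1$ is always thick.

\begin{lem}\label{thick}
Let $y$ be thick for a gauge $\sigma$.
\begin{enumerate}
\item $y$ is full, and there is a thick $y'\ll y$.
\item There is $\gamma>0$ such that, whenever $p'\ll p\le y$ and
$\sigma(p)<\gamma$, we have $y_1+p'\le y$ for some thick $y_1$.
\item For each pure state $\omega$ of $A$ and each $m\ge1$ there are
$h\in\Nb_\omega$ and a thick $y_1$ with $y_1+m[h]\le y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le y+p_0$ with $\sigma(p_0)<1$.

(1) We have $Kp_0\le r$ for some $r<K$, so $K\le Ky+r$. In the quotient by the
ideal generated by $y$ this gives $r+1\le r$, and hence $2r\le r$. The
quotient is zero by Theorem \ref{rieffel}. The second assertion follows from
$1\ll1$.

(2) Take $\gamma=1-\sigma(p_0)$. By (C3) there is $y_1$ with
$y_1+p'\le y\le y_1+p$. Then $1\le y_1+(p+p_0)$ and $\sigma(p+p_0)<1$.

(3) By \eqref{fit} and directedness there are $h,h_1\in\Nb_\omega$ with
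$h_1h=h$, $m[h_1]\le y$ and $m\sigma([h_1])<\gamma$. Apply (2).
\end{proof}

\begin{df}
A \emph{rank one series} of $G$ is a chain
$\{1\}=G_0\subset G_1\subset\dots\subset G_d=G$ of normal subgroups of $G$ in
which each factor $G_i/G_{i-1}$ is locally finite or embeds in $\mathbb Q$.
\end{df}

Finitely generated nilpotent groups have such a series. So do
$BS(1,m)=\Z[1/m]\rtimes\Z$ and the groups $F\wr\Z^d$ with $F$ finite.

\begin{lem}\label{gauge}
Let $(G_i)$ be a rank one series of $G$, and let $I$ be the set of those $i$
for which $G_i/G_{i-1}$ is not locally finite. For $i\in I$ and
$t,t'\in G_i\setminus G_{i-1}$ we have
\begin{equation}\label{root}
\sigma_{G_{i-1},t}\le\sigma_{G_{i-1},t'}\quad
\text{if }t'\in\langle G_{i-1},t\rangle .
\end{equation}
Put $\sigma_i=\inf_{t\in G_i\setminus G_{i-1}}\sigma_{G_{i-1},t}$. Then
$\sigma=\max_{i\in I\cup\{0\}}\sigma_i$ is a $G$-invariant gauge.
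\end{lem}

\begin{proof}
Let $t'\in t^mG_{i-1}$, so $m\ne0$. The classes $\alpha_{t'}^j(p)$ and
$\alpha_t^{mj}(p)$ agree in $\Cu(A\rtimes G_{i-1})$. Suppose that
$\sum_{j<K}\alpha_{t'}^j(p)\le r$ there. Adding $|m|$ suitable consecutive
translates of this inequality under $\Ad u_t$ gives
$\sum_{j<|m|K}\alpha_t^j(p)\le|m|r$. This proves \eqref{root}.

Any two elements of $G_i/G_{i-1}$ lie in a cyclic subgroup. So $\sigma_i$ is a
downward directed infimum of subadditive maps, and it is subadditive.
Conjugation by $u_g$ gives
$\sigma_{G_{i-1},gtg^{-1}}(\alpha_g(p))=\sigma_{G_{i-1},t}(p)$, so $\sigma_i$
is invariant. Monotonicity is clear, and $\sigma$ has infimum zero on
$\Nb_\omega$ by directedness.
\end{proof}

\section{Topological stable rank of inclusions and crossed products}

We can now prove the main theorem.

\begin{Th}\label{main}
Let $A$ be a unital C*-algebra with no nonzero finite dimensional
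representation, and let $\alpha$ be a twisted action of a discrete group $G$
on $A$. Assume one of the following.
\begin{enumerate}
\item[(a)] Some subgroup of finite index in $G$ has a rank one series.
\item[(b)] $G$ is elementary amenable, and either $A$ has the corona
factorization property or every $\alpha_g$ is approximately inner.
\end{enumerate}
Let $1\in A\rtimes G\subset B$ be an inclusion of index-finite type, for
instance $B=A\rtimes G$. Then
$$
\tsr(B)\le\tsr(A)+1 .
$$
\end{Th}

By Gromov's theorem, (a) holds for finitely generated groups of polynomial
growth. An inclusion $C\subset B$ is of index-finite type \cite{Wa} if there
are a conditional expectation $E\colon B\to C$ and $v_1,\dots,v_m\in B$ with
$b=\sum_iv_iE(v_i^*b)$ for all $b\in B$. The corona factorization property is
used only through the following consequence \cite{OPR}: for a sequence $(y_j)$
in $\Cu(A)$,
\begin{equation}\label{cfp}
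1\le my_j\text{ for all }j\quad\Longrightarrow\quad
1\le y_0+\dots+y_{K-1}\text{ for some }K.
\end{equation}
This holds, for example, when $A$ has finite radius of comparison.

We may assume that $n=\tsr(A)$ is finite. Fix a gauge $\sigma$. For an algebra
$C\supset A$ consider the condition
\begin{equation}\tag{$*$}
(n-1)+y\text{ is ample in }\Cu(C)\text{ for every thick }y\in\Cu(A).
\end{equation}
Taking $y=1$ and using Proposition \ref{cancel}(1), we see that $(*)$ implies
$\tsr(C)\le n+1$. We shall carry $(*)$ from $A$ up to $B$.

\begin{lem}\label{base}
The algebra $A$ satisfies $(*)$.
\end{lem}

\begin{proof}
Let $y'\ll y$ be thick, and let $\omega$ be a pure state of $A$. Choose
$h,h_1\in\Nb_\omega$ with $h_1h=h$ and $2[h_1]\le y'$. It suffices to show
that $(n-1)+y'$ tolerates $h$.

Suppose $(n-1)+y'\le z+[h]$. Adding a class $c$ with
$[h]+c\le1\le[h_1]+c$ gives $n+[h_1]\le z+1$. Put $h'=(2h_1-1)_+\ge h$.
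By (C1),
$$
1_n\oplus h'=Z+r^*r,
$$
where $Z\ge0$, $[Z]\le z$, and $r=(a\ \ b)$ is a row with $a\in M_{1,n}(A)$
and $b\in A$. Since $\tsr(A)=n$, there are a row $a'$ and a column $v$ with
$\|a'-a\|<1$ and $a'v=1$. For $\phi=\binom{-vb}{1}$ we have $r\phi=(a'-a)vb$.
Therefore
$$
(vb)^*vb+h'=\phi^*(Z+r^*r)\phi\le\phi^*Z\phi+(vb)^*vb .
$$
So $h\le\phi^*Z\phi$, and $[h]\le z$.
\end{proof}

In each of the next three proofs we are given a thick class $y$. We choose a
thick $y'\ll y$, and take $s$ from Lemma \ref{test} with
$(n-1)+y'\le\ind(s)$. It is then enough to find an element of $\Nb_\omega$
satisfying \eqref{crit}, for each pure state $\omega$ of some fixed unital
subalgebra.

\begin{lem}\label{limit}
Let $C$ be the closure of a directed union of algebras $C_\lambda\supset A$.
Suppose that, for each thick $y$, the class $(n-1)+y$ is ample in
$\Cu(C_\lambda)$ for a cofinal set of $\lambda$. Then $C$ satisfies $(*)$.
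\end{lem}

\begin{proof}
Let $\omega$ be a pure state of $A$. By Lemma \ref{thick}(3) there are
$h,h_1\in\Nb_\omega$ and a thick $y_1$ with $h_1h=h$ and $y_1+2[h_1]\le y'$.
A row $P$ over the union lies over some $C_\lambda$ in which $(n-1)+y_1$ is
ample. Since $[P^*h^2P]\ll[h_1]$, Proposition \ref{cancel}(3) gives
$(n-1)+y_1+[h_1]\le\ind(s-P^*h^2P)$.
\end{proof}

\begin{lem}\label{index}
Let $A\subset C\subset B$, with $C\subset B$ of index-finite type. If $C$
satisfies $(*)$, then so does $B$.
\end{lem}

\begin{proof}
Define $\theta\colon C\to M_m(C)$ by $\theta(a)=[E(v_i^*av_j)]_{i,j}$.
We use two facts from \cite[Lemmas 2.1.5 and 3.3.4, Proposition 2.3.4]{Wa}.
First, the basic construction $B_2$ is isomorphic to
$\theta(1)M_m(C)\theta(1)$, and the inclusion $C\subset B_2$ corresponds to
$\theta$. Second, the composition of $E$ with the dual expectation is an
expectation $E'\colon B_2\to C$ such that, for some $\kappa>0$,
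$E'(b)\ge\kappa b$ for all $b\ge0$.

Let $\omega$ be a pure state of $C$. If $e\le e_\omega$ is a nonzero
projection in $B_2^{**}$, then $(E')^{**}(e)=\lambda e_\omega$ with
$\lambda\ge\kappa$. Hence $e_\omega$ is a sum of at most $1/\kappa$ minimal
projections of $B_2^{**}$. So $f=(\mathrm{id}\oplus\theta)^{**}(e_\omega)$ is
a sum of finitely many minimal projections, say $L$ of them. Let
$\pi_1,\dots,\pi_L$ be the corresponding irreducible representations of $C$.

For each $i$ choose a pure state of $A$ that vanishes on $A\cap\ker\pi_i$.
Applying Lemma \ref{thick}(3) to these states in turn, we get $a_i\in A_+$ and
a thick $y_1$ with $\pi_i(a_i)\ne0$ and $y_1+L\sum_i[a_i]\le y'$. Lemma
\ref{excise}, applied to $\mathrm{id}\oplus\theta$, now gives
$h,h_1\in\Nb_\omega$ with $h_1h=h$ and
$$
y_1+[h_1]+[\theta(h_1)]\le y'\quad\text{in }\Cu(C).
$$

Let $v$ be the row with entries $v_1,\dots,v_m$. Every row $P$ over $B$ has
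the form $vP_0$ with $P_0$ a matrix over $C$, and $hP=v\theta(h)P_0$. Thus
$P^*h^2P\le b$, where $b=\|v\|^2P_0^*\theta(h)^2P_0$ and
$[b]\ll[\theta(h_1)]$. By Proposition \ref{cancel}(3) in $C$,
$$
[h]\le(n-1)+y_1+[h_1]\le\ind(s-b).
$$
In $\Cu(B)$ the last class is at most $\ind(s-P^*h^2P)$.
\end{proof}

In the next lemma $h$ must be chosen before the degree $R$ of the row $P$ is
known. The point is that the part of $y$ used up by Proposition \ref{laurent}
has gauge bounded independently of $R$.

\begin{lem}\label{cyclic}
Let $t\in G$ normalize a subgroup $H$. Suppose that $\sigma$ is invariant
under $\langle H,t\rangle$ and that $C=A\rtimes H$ satisfies $(*)$. Let
$\sigma'\ge\sigma$ be a gauge such that every $\sigma'$-thick class $y$
satisfies
\begin{equation}\label{rec}
1\le\sum_{j=0}^{K-1}\alpha_t^j(y)\quad\text{in $\Cu(C)$, for some }K.
\end{equation}
Then $(n-1)+y$ is ample in $\Cu(A\rtimes\langle H,t\rangle)$ for every
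$\sigma'$-thick $y$.
\end{lem}

\begin{proof}
Put $u=u_t$ and $\beta=\Ad u$. Take $y'$ thick for $\sigma'$, and let $\omega$
be a pure state of $A$. By Lemma \ref{thick} and (C2), there are
$h_0\in\Nb_\omega$ and $w\in M_l(A)_+$ such that $[w]$ is $\sigma'$-thick and
$[w]+2[h_0]\le y'$. Let $\gamma$ be the constant of Lemma \ref{thick}(2) for
$[w]$ and $\sigma$.

By \eqref{rec} and approximation, there are a finite set $F\subset H$ and
columns $r_j=\sum_{g\in F}r_{j,g}u_g$, with $r_{j,g}\in M_{l,1}(A)$, such that
$\sum_{j<K}r_j^*\beta^j(w)r_j\ge1$. For $a\in A_+$ put
$$
\Phi(a)=\sum_{j=0}^{K-1}\sum_{g\in F}
w^{1/2}\beta^{-j}\bigl(r_{j,g}\alpha_g(a)r_{j,g}^*\bigr)w^{1/2}\in M_l(A).
$$
We have $a\le\sum_ja^{1/2}r_j^*\beta^j(w)r_ja^{1/2}$. The $j$th summand is
Cuntz equivalent to $\beta^j(w)^{1/2}r_jar_j^*\beta^j(w)^{1/2}$, which is at
most $|F|\beta^j(\Phi(a))$. Hence
\begin{equation}\label{Phi}
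[a]\le\sum_{j=0}^{K-1}\beta^j[\Phi(a)]\quad\text{in }\Cu(C).
\end{equation}
Invariance of $\sigma$ gives $\sigma([\Phi(a)])\le K|F|\sigma([a])$. Choose
$h,h_1\in\Nb_\omega$ with
$$
h_1h=h,\qquad[h_1]\le[h_0],\qquad2K^2|F|\,\sigma([h_1])<\gamma .
$$

We verify \eqref{crit} for the rows $P=\sum_{|i|\le R}u^ib_i$ with $b_i$ over
$C$ and $R\ge1$. Put $D=2R+K$, $J=(K+1)D$, and
$$
Q=\sum_{0<|m|\le K}\Phi(\beta^{-mD}(h_1)).
$$
Then $\sigma([Q])<\gamma$. Also $[Q]\le[w]$, since $Q$ is dominated by a
scalar multiple of $w$. By \eqref{Phi},
$$
\beta^i[h_1]\le\sum_{j=mD+i}^{mD+i+K-1}\beta^j[Q]\qquad(0<|m|\le K).
$$
For each $i$ with $|i|\le R$, take $m\in\{1,\dots,K\}$ congruent to $i$ modulo
$K$. The resulting intervals of summation are pairwise disjoint and lie in
$[1,J]$. Taking $m\in\{-K,\dots,-1\}$ instead gives disjoint intervals in
$[-J,-1]$. So
$\sum_{|i|\le R}\beta^i[h_1]\le\sum_{j=1}^J\beta^{\pm j}[Q]$.
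Since $[h]\ll[h_1]$, there are $p'\ll p\ll[Q]$ in $\Cu(A)$ with
$$
\sum_{|i|\le R}\beta^i[h]\le\sum_{j=1}^J\beta^{\pm j}(p')\quad\text{in }\Cu(C).
$$
By the choice of $\gamma$ there is a $\sigma$-thick $y_1$ with $y_1+p\le[w]$.
The class $x=(n-1)+y_1+[h]$ is ample in $\Cu(C)$ by $(*)$, and
$x+p+[h_1]\le\ind(s)$. Proposition \ref{laurent} gives
$[h]\le x\le\ind(s-P^*h^2P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{index} it suffices to prove $(*)$ for $A\rtimes G$, for some
gauge. If $H\subset H'$ are subgroups and the index is finite, then
$A\rtimes H\subset A\rtimes H'$ is of index-finite type, with the $v_i$ given
by coset representatives. So in case (a) we may assume that $G$ itself has a
rank one series.

(a) Use the gauge of Lemma \ref{gauge}. We prove $(*)$ for $A\rtimes G_i$ by
induction, starting from Lemma \ref{base}. Suppose that $A\rtimes H$ satisfies
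$(*)$, where $H=G_{i-1}$. If $G_i/H$ is locally finite, apply Lemmas
\ref{index} and \ref{limit}.

Otherwise let $t\in G_i\setminus H$ and $\sigma'=\max(\sigma,\sigma_{H,t})$.
We check \eqref{rec}. Let $1\le y+p$ with $\sigma'(p)<1$. Then
$\sum_{j<K}\alpha_t^j(p)\le r$ in $\Cu(A\rtimes H)$ for some $r<K$. Passing to
a multiple of $(r,K)$, we may assume $K-r\ge n$. Then $K-r$ is ample, and
$$
(K-r)+r\le\sum_{j<K}\alpha_t^j(y)+r .
$$
Proposition \ref{cancel}(2) gives \eqref{rec}.

Now let $1\le y+p$ with $\sigma(p)<1$. Choose $t'\in G_i\setminus H$ with
$\sigma_{H,t'}(p)<1$. By \eqref{root} and Lemma \ref{cyclic}, the class
$(n-1)+y$ is ample in $\Cu(A\rtimes\langle H,t\rangle)$ whenever
$t'\in\langle H,t\rangle$. The groups $\langle H,t\rangle$, for
$t\in G_i\setminus H$, form a directed family with union $G_i$, and those
containing $t'$ are cofinal. Lemma \ref{limit} gives $(*)$ for
$A\rtimes G_i$.

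(b) Use $\sigma=\sigma'=\sigma_0$. A thick class $y$ is full, so there is $m$
with $1\le m\alpha_t^j(y)$ for all $j$. Thus \eqref{rec} follows from
\eqref{cfp}, or from $\alpha_t(y)=y$ in the approximately inner case. By
Lemmas \ref{base}--\ref{cyclic}, the family of subgroups $H$ for which
$A\rtimes H$ satisfies $(*)$ contains $\{1\}$. It is closed under directed
unions and under extensions with finite or cyclic quotient. Every elementary
amenable group is obtained from the trivial group by transfinitely many
directed unions and extensions with finitely generated virtually abelian
quotient \cite[Section 3]{KLM}. Hence the family contains $G$.
\end{proof}

An algebra $A$ is tsr boundedly divisible if, for some $K$ and arbitrarily
large $k$, we have $A\cong M_k(D_k)$ with $\tsr(D_k)\le K$. Such an algebra
has no nonzero finite dimensional representation.

\begin{coro}
Let $A$ be unital and tsr boundedly divisible.
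\begin{enumerate}
\item If $\tsr(A)=1$, and $G$ and $B$ are as in Theorem \ref{main}, then
$\tsr(B)\le2$.
\item If $A\subset B$ is of index-finite type, of any depth, then $B$ is tsr
boundedly divisible and $\tsr(B)\le2$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) is a special case of the theorem. For (2), let $e$ be a diagonal
matrix unit of $A\cong M_k(D_k)$. The inclusion $eAe\subset eBe$ is of
index-finite type by \cite[Proposition 4.1]{OT}, and $eAe$ has no nonzero
finite dimensional representation. So $\tsr(eBe)\le K+1$. Since
$B\cong M_k(eBe)$, Theorem \ref{rieffel}(2) finishes the proof.
\end{proof}

\begin{coro}
Let $A$ be unital with no nonzero finite dimensional representation, and
consider any twisted action of $G$ on $A$.
\begin{enumerate}
\item If every finitely generated subgroup of $G$ satisfies \textup{(a)}, then
$\tsr(A\rtimes G)\le\tsr(A)+1$. This covers all abelian and all nilpotent
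groups.
\item If $G$ is virtually polycyclic, or amenable and linear, then
$\tsr(A\rtimes G)\le\tsr(A)+2$.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem \ref{rieffel}(1) we may assume that $G$ is finitely generated. This
gives (1). In case (2), the theorems of Tits and Mal'cev provide a nilpotent
normal subgroup $H$ with $G/H$ virtually abelian. Then $A\rtimes G$ is a
twisted crossed product of $A\rtimes H$ by $G/H$ \cite{PR}. Apply (1) twice.
\end{proof}

For simple crossed products in case (b) the stable rank does not increase at
all. The proof begins with R\o rdam's reduction to zero divisors \cite{Ro1}.

\begin{coro}\label{simple}
Let $A$ be a simple, unital, infinite dimensional C*-algebra with the corona
factorization property. Let $\alpha$ be an action of an elementary amenable
group $G$ such that $\alpha_g$ is outer for $g\ne1$. Then
$\tsr(A\rtimes G)\le\tsr(A)$.
\end{coro}

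\begin{proof}
Let $n=\tsr(A)<\infty$ and $B=A\rtimes G$. By Kishimoto's results
\cite[Theorem 3.1 and Lemma 3.2]{Ki}, $B$ is simple, and every nonzero
positive element of $B$ Cuntz dominates a nonzero $a\in A_+$.

We claim that $[a]$ is $\sigma_0$-thick. Choose $0\ne y\ll[a]$ and $p$ with
$y+p\le1\le[a]+p$. We have $1\le my$ for some $m$, so $mp+1\le m$. With
$K=(n+1)m$ this gives $(Kp+n)+1\le K$. As $n$ is ample in $\Cu(A)$, we may
cancel $1$ and get $Kp\le K-1$. This proves the claim. By $(*)$, the class
$(n-1)+[b]$ is ample in $\Cu(B)$ for every nonzero $b\in B_+$.

Let $x\in B^n\setminus Lg_n(B)$. Then $xx^*$ is not invertible. Otherwise
$1_n$ would be equivalent to a projection $e\ne1$ in $B$, so that
$(n-1)+[1-e]+1\le1$, contrary to Proposition \ref{cancel}(2). After a small
perturbation by functional calculus, $x$ therefore has nonzero left and right
annihilators. Let $\pi$ be an irreducible representation of $B$. It is
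faithful, so there are unit vectors $\xi\in\ker\pi(x)$ and
$\eta\in\ker\pi(x)^*$. Kadison's transitivity theorem gives a unitary
$U\in M_n(B)$ with $\pi(U)\eta=(\xi,0,\dots,0)$. Replacing $x$ by $Ux$, we may
assume that $k=x^*x+x_1x_1^*$ is not invertible.

A second small perturbation replaces $x$ by $(f(k)\oplus1_{n-1})xf(k)$, where
$0\le f\le1$ and $f$ vanishes near $0$. Choose nonzero positive contractions
$b,b_1\in C^*(1,k)$ with $b_1b=b$ and $b_1f(k)=0$. Put $M=\overline{f(k)B}$
and $Y=\overline{bB}\oplus B^{n-1}$. Then $M\oplus Y\subset B^n$ and
$x\in\K(M,M\oplus Y)$. Let $\ep>0$. Lemma \ref{dense} gives
$T\in\K(M\oplus Y)\subset M_n(B)$ such that $1+T$ is invertible and
$\|T\iota-x/\ep\|<1$. The first column of $T$ is $T\iota+T'$, where
$(T\iota)b_1=0$ and $T'b_1=T'$. Multiply the first column of $1+T$ on the
right by the invertible element $\ep(1-b_1+\delta b_1)$. For small $\delta>0$
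the result is an element of $Lg_n(B)$ within $3\ep$ of $x$.
\end{proof}

\begin{rk}\label{sharp}
(1) The constant $1$ in Theorem \ref{main} cannot be lowered. Blackadar's
symmetry \cite{Bl} gives an action of $\Z/2\Z$ on the stable rank one algebra
$C[0,1]\otimes M_{2^\infty}$ whose crossed product has stable rank two
\cite[Remark 5.8]{OT}.

(2) The hypothesis on representations is necessary. If $M_k$ is a quotient of
$A$, then for the trivial action $A\rtimes\Z^d$ has the quotient
$M_k(C(\mathbb T^d))$, whose stable rank tends to infinity with $d$.

(3) Amenability is necessary. The algebra
$A=M_{2^\infty}\otimes\ell^\infty(G)$ is tsr boundedly divisible and has
stable rank one. If $G$ is not amenable, a paradoxical decomposition gives two
isometries with orthogonal ranges in the full or reduced crossed product by
translation. So the stable rank is infinite.
\end{rk}

\begin{rk}
The proof of case (b) does not work for general $A$. An, Gong and Liu
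\cite[Proposition 2.1]{AGL} construct an algebra of stable rank one with no
nonzero finite dimensional representation, an automorphism $\gamma$, and a
full projection $q$, such that $1\not\le\sum_{j<K}\gamma^j[q]$ for every $K$.
So \eqref{rec} can fail for full classes, and this is why case (a) uses the
finer gauge of Lemma \ref{gauge}. We do not know whether the extra hypothesis
in (b) can be removed, even for $G=\Z\wr\Z$.
\end{rk}

\end{document}
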